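\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ED}{E_{\mathcal D}}

\begin{document}

\title[\'Sniady's moment formulas]{A short proof of \'Sniady's moment formulas\\ for the quasi-nilpotent DT-operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ denote the quasi-nilpotent DT-operator. We give a short proof of \'Sniady's recursion for the conditional expectations of $((T^*)^kT^k)^n$ onto the diagonal, and hence of the formula $\tau(((T^*)^kT^k)^n)=n^{nk}/(nk+1)!$. The generating series of these moments is governed by a system of differential equations on $[0,1]$. We find a quantity which is constant along this system, and read off the recursion from its values at $0$ and $1$.
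\end{abstract}

\maketitle

\section{Introduction}

Consider a strictly upper triangular $N\times N$ random matrix whose entries above the diagonal are independent centred complex Gaussian variables of variance $1/N$. As $N\to\infty$ it converges in $*$-moments to the quasi-nilpotent DT-operator $T$ of Dykema and Haagerup \cite{DT}. This operator has a concrete model in $L(\mathbb F_2)$. Take a standard semicircular element $X$ and a selfadjoint element $D_0$, uniformly distributed on $[0,1]$, which are free with respect to the trace $\tau$. Then $T$ is the upper triangular part of $X$ relative to the spectral projections of $D_0$ (cf.\ \cite[Sect.~4]{DT}). We identify $\mathcal D=W^*(D_0)$ with $L^\infty([0,1])$ and write $\ED$ for the $\tau$-preserving conditional expectation onto $\mathcal D$, so that $\tau(a)=\int_0^1\ED(a)(x)\,\mathrm dx$.

The formula
\begin{equation}\label{eq:conj}
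\tau\bigl(((T^*)^kT^k)^n\bigr)=\frac{n^{nk}}{(nk+1)!},\qquad k,n\in\mathbb N,
\end{equation}
was a conjecture in \cite{DT}. \'Sniady \cite{Sn} deduced it from a recursion for the functions $\ED(((T^*)^kT^k)^n)$, and this recursion went on to be the key input in the construction of hyperinvariant subspaces for $T$ in \cite{inv}. His proof rests on a formula for the derivatives of all orders of the expectation of an arbitrary word in $T$ and $T^*$, as a sum over subsequences of its letters \cite[Theorem~2]{Sn}. That formula is established in a separate technical section, and a further induction evaluates the coefficients which are needed. Bijective treatments were given later in \cite{Bij} and \cite{JS}.

A second proof is due to Aagaard and Haagerup \cite[Theorem~5.1]{AH}. They use the amalgamated $\mathcal R$-transform to obtain a nonlinear system of equations for a matrix valued Cauchy transform. They then solve the system by quotients of Hankel determinants built from Lambert's $W$-function, and identify this solution with the Cauchy transform by asymptotic estimates. (Their results on $T-\lambda1$ and on Brown measures are separate from this theorem and are not discussed here.)

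The point of the present paper is that the system does not have to be solved. In section~3 we derive it directly from the Gaussian moment formula, as a system of formal power series. In section~4 we show, by an induction of a few lines, that a certain series is independent of $x$. The equality of its values at $x=0$ and $x=1$ is \'Sniady's recursion. No determinants, special functions or estimates appear, and no combinatorial formula for higher derivatives is needed.

The system itself is, up to scaling, that of \cite[(6.4)]{AH}. Two further ideas are \'Sniady's: to obtain the recursion by comparing Taylor coefficients, and to pass from it to \eqref{eq:conj} by Raney's cycle lemma \cite{Ra}. The new step is Lemma~\ref{lem:const}. It is modelled on the Lax pairs of integrable lattices (see Remark~\ref{rem:lax}), but uses no result from that theory.

\section{Preliminaries}

For $g\in\mathcal D$ put
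\[
(L^*g)(x)=\int_0^xg(y)\,\mathrm dy,\qquad (Lg)(x)=\int_x^1g(y)\,\mathrm dy .
\]
We need only one fact about $T$. It is proved in \cite[Appendix~A]{inv}, and it is the definition of $T$ in \cite{Sn}. It says that $(T,T^*)$ is a centred $\mathcal D$-Gaussian pair in the sense of \cite{Sp}, with covariances
\begin{equation}\label{eq:cov}
\begin{gathered}
\ED(T^*gT)=L^*g,\qquad \ED(TgT^*)=Lg,\\
\ED(TgT)=\ED(T^*gT^*)=0 .
\end{gathered}
\end{equation}
That is, if $w$ is a word in the letters $T$ and $T^*$, then $\ED(w)$ is a sum over all non-crossing pairings of the letters of $w$, each pairing being evaluated from the inside out by the rules \eqref{eq:cov}.

The pairings which join the first letter of a nonempty word $w$ to its last letter contribute in total $\beta(w)$, where
\[
\beta(T^*yT)=L^*(\ED(y)),\qquad \beta(TyT^*)=L(\ED(y))
\]
for every word $y$ (possibly empty), and $\beta(w)=0$ if $w$ begins and ends with the same letter. Sorting all pairings by their outermost pairs, we get
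\begin{equation}\label{eq:wick}
\ED(w)=\sum_{w=w_1\cdots w_r}\beta(w_1)\cdots\beta(w_r).
\end{equation}
The sum is over all ways of cutting $w$ into nonempty words, and it is $1$ for the empty word. By induction on the length, $\ED(w)$ and $\beta(w)$ are polynomials in $x$, and they vanish unless $w$ is \emph{balanced}, i.e.\ contains $T$ and $T^*$ equally often. We regard these polynomials as defined on all of $\mathbb R$.

All series below are formal power series in $t$, or in $t$ and $z$, with coefficients in $\mathbb C[x]$. Derivatives are taken with respect to $x$, and $g(0)$, $g(1)$ denote the values of a series $g$ at $x=0$ and $x=1$. These operations, as well as $L$ and $L^*$, act on each coefficient separately.

\section{Differential equations for the $\mathcal D$-valued moments}

Fix $k\in\mathbb N$. \'Sniady's polynomials are determined by $P_{k,0}=1$ and, for $n\geq1$,
\begin{equation}\label{eq:P}
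\begin{cases}
P_{k,n}^{(k)}(x)=P_{k,n-1}(x+1),\\
P_{k,n}^{(m)}(0)=0,& 0\leq m<k.
\end{cases}
\end{equation}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorems 5 and 7]{Sn}, \cite[Theorem 5.1]{AH}}]\label{thm:main}
Let $k,n\in\mathbb N$. Then
\begin{enumerate}[\rm(a)]
\item $\ED\bigl(((T^*)^kT^k)^n\bigr)(x)=P_{k,n}(x)$ for $x\in[0,1]$,
\item $\displaystyle\tau\bigl(((T^*)^kT^k)^n\bigr)=\frac{n^{nk}}{(nk+1)!}$.
\end{enumerate}
\end{theorem}

Write $A=(T^*)^kT^k$ and $B=T^k(T^*)^k$. The series we are after is
\[
f=\sum_{n\geq0}t^n\ED(A^n).
\]
For $0\leq j\leq k$ consider the words
\[
U_{j,n}=(T^*)^{k-j}B^{n-1}T^{k-j}\quad(n\geq1),\qquad
V_{j,n}=T^jA^n(T^*)^j\quad(n\geq0),
\]
and the series $u_j=\sum_{n\geq1}t^n\ED(U_{j,n})$ and $v_j=\sum_{n\geq0}t^n\ED(V_{j,n})$. Put
\begin{equation}\label{eq:pq}
p_j=L^*u_{j+1},\quad q_{j+1}=Lv_j\quad(0\leq j<k),\qquad p_k=t,\quad q_0=1 .
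\end{equation}
Every $p_j$ is divisible by $t$, so we may define $h_j=(1-p_jq_j)^{-1}$.

\begin{lemma}\label{lem:dyson}
For $0\leq j\leq k$ we have $u_j=h_jp_j$ and $v_j=h_jq_j$.
\end{lemma}

\begin{proof}
Since $U_{j,n}=T^*U_{j+1,n}T$ and $V_{j,n}=TV_{j-1,n}T^*$,
\[
p_j=\sum_{n\geq1}t^n\beta(U_{j,n})\quad(j<k),\qquad
q_j=\sum_{n\geq0}t^n\beta(V_{j,n})\quad(j>0).
\]

Let first $0<j<k$. Draw a word as a path starting at height $j$, with a step up for $T^*$ and a step down for $T$. The words $U_{j,n}$ and $V_{j,n}$ are then paths which end at height $j$, turn exactly when they reach height $0$ or $k$, and reach height $k$ exactly $n$ times. Among such paths, $U_{j,n}$ is the one that starts upwards and ends downwards, and $V_{j,n}$ the one that starts downwards and ends upwards.

Apply \eqref{eq:wick} to one of these words. In a nonzero term every factor is balanced and has different first and last letters. Hence all cuts are at height $j$, and every factor is some $U_{j,m}$ or $V_{j,m}$. The two kinds alternate, because the path does not turn at height $j$. Conversely, an alternating product which begins and ends with the same kind is a word of that kind, and the numbers of visits to height $k$ add up. Therefore
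\[
u_j=p_j+p_jq_jp_j+\cdots=h_jp_j,\qquad v_j=q_j+q_jp_jq_j+\cdots=h_jq_j .
\]

For $j=0$ the words are the powers of $A$, and they can only be cut into balanced factors which are again powers of $A$. As $\sum_{m\geq1}t^m\beta(A^m)=p_0$, formula \eqref{eq:wick} gives $v_0=1+u_0=(1-p_0)^{-1}$, as claimed. For $j=k$ we have $U_{k,n}=B^{n-1}$, $V_{k,n}=B^{n+1}$ and $\sum_{m\geq1}t^m\beta(B^m)=tq_k$. In the same way we get $u_k/t=1+tv_k=(1-tq_k)^{-1}$, which is the claim for $j=k$.
\end{proof}

By \eqref{eq:pq} and Lemma~\ref{lem:dyson}, we have $f=v_0=h_0$, and for $0\leq j<k$
\begin{equation}\label{eq:sys}
\begin{cases}
p_j'=h_{j+1}p_{j+1},& p_j(0)=0,\\
q_{j+1}'=-h_jq_j,& q_{j+1}(1)=0 .
\end{cases}
\end{equation}

The case $k=1$ shows how a conserved quantity finishes the proof. Here $h_0'=th_0^2h_1$ and $h_1'=-th_0h_1^2$, so $h_0h_1$ is independent of $x$. Its value at $x=1$ is $f(1)$. Thus $f'=tf(1)f$ and $f(0)=1$. So $f$ is an exponential function of $x$, and $f'(x)=tf(1)f(x)=tf(x+1)$, which is \eqref{eq:P}. The argument in the next section covers all $k\geq1$ and does not depend on this example.

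\section{\'Sniady's moment formulas for arbitrary $k$}

Collect the derivatives of $f$ in the series
\[
F=\sum_{m\geq0}z^mf^{(m)},\qquad\text{so that}\qquad zF'=F-f .
\]
Starting from $a_0=F-1$ and $b_0=F$, define
\begin{equation}\label{eq:ab}
\begin{cases}
a_{j+1}=a_j-p_jb_j,& 0\leq j\leq k,\\
b_{j+1}=zb_j+q_{j+1}a_{j+1},& 0\leq j<k .
\end{cases}
\end{equation}
By the boundary conditions in \eqref{eq:sys}, the first recursion is trivial at $x=0$ for $j<k$, and the second is trivial at $x=1$. Hence
\begin{equation}\label{eq:ends}
a_k(0)=F(0)-1,\qquad b_k(1)=z^kF(1).
\end{equation}

\begin{lemma}\label{lem:const}
The series $a_k$ is independent of $x$, and $a_k=tb_k$.
\end{lemma}

\begin{proof}
We show by induction that for $0\leq j\leq k$
\begin{equation}\label{eq:lax}
za_j'=h_ja_{j+1}\qquad\text{and}\qquad b_j'=q_ja_j' .
\end{equation}
For $j=0$ the second identity is clear from $q_0=1$, and the first holds because
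\[
h_0a_1=h_0\bigl((1-p_0)F-1\bigr)=F-f=za_0' .
\]
Assume \eqref{eq:lax} for some $j\leq k$. Differentiating the first line of \eqref{eq:ab} gives $a_{j+1}'=(1-p_jq_j)a_j'-p_j'b_j$, and so
\begin{equation}\label{eq:step}
za_{j+1}'=a_{j+1}-zp_j'b_j .
\end{equation}
If $j<k$, then \eqref{eq:sys}, \eqref{eq:ab} and the identity $1+h_{j+1}p_{j+1}q_{j+1}=h_{j+1}$ turn this into
\begin{align*}
za_{j+1}'&=a_{j+1}-h_{j+1}p_{j+1}(b_{j+1}-q_{j+1}a_{j+1})\\
&=h_{j+1}(a_{j+1}-p_{j+1}b_{j+1})=h_{j+1}a_{j+2}.
\end{align*}
Differentiating the second line of \eqref{eq:ab} gives
\[
b_{j+1}'-q_{j+1}a_{j+1}'=zb_j'+q_{j+1}'a_{j+1}=q_jh_ja_{j+1}-h_jq_ja_{j+1}=0 .
\]
This completes the induction.

Now take $j=k$ in \eqref{eq:step}. Since $p_k=t$ does not depend on $x$, we get $a_{k+1}=za_{k+1}'$. By iteration $a_{k+1}$ is divisible by every power of $z$, so $a_{k+1}=0$. By \eqref{eq:ab} this means $a_k=tb_k$, and by \eqref{eq:lax} it gives $a_k'=0$.
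\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma~\ref{lem:const}, $a_k(0)=a_k(1)=tb_k(1)$. In view of \eqref{eq:ends} this reads
\begin{equation}\label{eq:key}
F(0)=1+tz^kF(1).
\end{equation}
Put $M_n=\ED(A^n)$, so that $F=\sum_{n,m\geq 0}t^nz^mM_n^{(m)}$. For $n\geq1$ the coefficients of $t^n$ in \eqref{eq:key} give
\[
M_n^{(m)}(0)=0\quad(0\leq m<k),\qquad M_n^{(k+m)}(0)=M_{n-1}^{(m)}(1)\quad(m\geq0).
\]
The second family of identities says that the polynomials $M_n^{(k)}(x)$ and $M_{n-1}(x+1)$ have the same Taylor coefficients at $0$, so they are equal. Thus the $M_n$ satisfy \eqref{eq:P}. Since $M_0=1$, we conclude that $M_n=P_{k,n}$.

(b) Let $e_m(x)=x^m/m!$. Then $e_m(x+1)=\sum_{i=0}^me_{m-i}(x)/i!$ and $L^*e_m=e_{m+1}$. By \eqref{eq:P}, $P_{k,n}$ arises from $P_{k,n-1}$ by the shift $x\mapsto x+1$ followed by $(L^*)^k$. Starting from $P_{k,1}=e_k$, induction gives
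\[
P_{k,n}=\sum\frac{e_{nk-i_1-\cdots-i_{n-1}}}{i_1!\cdots i_{n-1}!},
\]
summed over the integers $i_1,\dots,i_{n-1}\geq0$ with
\begin{equation}\label{eq:ballot}
i_1+\cdots+i_l\leq lk,\qquad 1\leq l\leq n-1 .
\end{equation}
Since $\int_0^1e_m=1/(m+1)!$, part (a) yields
\begin{equation}\label{eq:sum}
\tau(A^n)=\sum\frac1{i_1!\cdots i_n!},
\end{equation}
summed over the $n$-tuples of non-negative integers which have sum $nk+1$ and satisfy \eqref{eq:ballot}.

Take any $n$-tuple of non-negative integers with sum $nk+1$, and put $s_l=i_1+\cdots+i_l-lk$, so that $s_0=0$ and $s_n=1$. For $0\leq r<n$, the rotated tuple $(i_{r+1},\dots,i_n,i_1,\dots,i_r)$ satisfies \eqref{eq:ballot} if and only if $s_l\leq s_r$ for $r<l<n$ and $s_l+1\leq s_r$ for $0\leq l<r$. This holds for exactly one $r$, namely the first index at which $s_0,\dots,s_{n-1}$ attain their maximum. The summand in \eqref{eq:sum} is invariant under rotation, so dropping the condition \eqref{eq:ballot} multiplies the sum by $n$. By the multinomial theorem,
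\[
n\,\tau(A^n)=\sum_{i_1+\cdots+i_n=nk+1}\frac1{i_1!\cdots i_n!}=\frac{n^{nk+1}}{(nk+1)!}. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:lax}
For the column vector $\psi_j$ with entries $a_j,b_j$, the relations \eqref{eq:ab} and \eqref{eq:lax} read
\[
\psi_{j+1}=\begin{pmatrix}1&-p_j\\ q_{j+1}&z-p_jq_{j+1}\end{pmatrix}\psi_j,
\qquad
z\psi_j'=h_j\begin{pmatrix}1&-p_j\\ q_j&-p_jq_j\end{pmatrix}\psi_j .
\]
This is a Lax pair for \eqref{eq:sys}, and it is how the recursion \eqref{eq:ab} was found. Up to a change of notation, the first matrix is the Lax matrix of the discrete self-trapping chain (cf.\ \cite{KSS}). Krajenbrink and Le Doussal \cite{KL} have used a Lax pair to treat a lattice system which, like \eqref{eq:sys}, has half of its boundary conditions at each end of a time interval.
\end{remark}

\end{document}
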